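# ADDING RELATIONS TO LARGE GROUPS: PROPERTY (τ) WITHOUT UNITARY RIGIDITY

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A group is *large* if it has a finite index subgroup with a non-abelian free quotient. Lackenby [13] showed that a finitely generated large group remains large when suitable high powers of finitely many elements are killed. At the other extreme are the groups with *Property* (τ), whose finite quotients form a family of expanders. Failure of (τ) is one of the weakest consequences of largeness, and it is used in [14] as a step towards proving largeness.

Large groups also have a great many unitary representations. For a finitely generated group $G$, let
$$\mathcal X_k(G)={\rm Hom}(G,U(k))/U(k)$$
be the space of conjugacy classes of $k$-dimensional unitary representations. This is a compact semi-algebraic set of dimension $O(k^2)$. When $G$ is large, induction from a finite index subgroup shows that its dimension really does grow quadratically. When $G$ has Kazhdan's Property (T), it is a finite set, by a theorem of Wang [22].

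Can largeness be detected from these spaces? We show that it cannot: quadratic growth does not even rule out Property (τ). In fact, every finitely generated large group has a quotient that demonstrates this.

**Theorem 1.1.** *Let $L$ be a finitely generated, large group. By adding finitely many relations to $L$, one can obtain a finitely presented group $Q$ such that*

*(i) $Q$ has Property (τ);*

*(ii) there is a constant $c>0$ such that $\dim\mathcal X_k(Q)\ge ck^2$ for all sufficiently large $k$;*

*(iii) there is an element $g\in Q$ such that $Q/\langle\!\langle g^n\rangle\!\rangle$ has Property (T) for every $n\ge1$.*

Part (iii) should be compared with [13]. The unitary representations of $Q$ are as plentiful as those of a large group, but a single relation $g^n$, however high the power, leaves only finitely many in each dimension.

Theorem 1.1 comes from a much more precise result. It says that the unitary representation spaces of any finitely presented perfect group occur, in all dimensions at once, for a finitely presented group with Property (τ).

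**Theorem 1.2.** *Let $G$ be a finitely presented perfect group. Then $G$ embeds in a finitely presented perfect group $\Gamma$ such that*

*(i) $\Gamma$ has Property (τ);*

*(ii) for every $k$, $\mathcal X_k(G)$ is semi-algebraically homeomorphic to a union of components of $\mathcal X_{8k}(\Gamma)$;*

*(iii) there is an element $g\in\Gamma$ such that the groups $\Gamma/\langle\!\langle g^n\rangle\!\rangle$, $n\ge1$, have Property (T), with Kazhdan constants bounded below independently of $n$.*

Lubotzky and Zimmer [16] considered two weakenings of Property (T). The trivial representation may be isolated among the irreducible unitary representations with finite image, which is (τ), or among all the finite-dimensional ones. Their examples without (T), such as $SL_2(\mathbb Z[1/p])$, have no unitary deformations. Kassabov and Nikolov [11] proved (τ) for $SL_3(\mathbb Z[x])$, which does have continuous families of representations, but these are not unitary. Other groups with (τ) have been found inside products of alternating groups [8]. We know of no earlier group with (τ) for which some $\mathcal X_k$ has positive dimension.

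The idea behind Theorem 1.2 is to use an arithmetic group $\Lambda$ that lies in a compact symplectic group. It has no non-trivial unipotent elements, but its finite quotients are generated by unipotents. We form $\Gamma$ from $\Lambda$ and four copies of $G$, using only relations that hold between block unitary matrices. As soon as $\Lambda$ is made finite, the unipotents appear, and their conjugates satisfy the Steinberg relations over the group ring $\mathbb Z[G]$. We can then apply the following theorem of Ershov and Jaikin-Zapirain [7].

**Theorem 1.3.** *Let $R$ be a finitely generated associative ring with $1$, and let $r\ge3$. Then the Steinberg group $St_r(R)$ has Property (T).*

Aka [2] used the fact that finite quotients do not see the real form of an arithmetic group, to show that (T) is not a profinite property. Our last step uses the method of angles between fixed subspaces, which is due to Dymara and Januszkiewicz [6] and was developed in [7]. We include proofs of the two estimates that we need.

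In Section 3, we give applications to word-hyperbolic groups, to linear groups and to 3-manifolds. The first of these is as follows.

**Theorem 1.4.** *There is a torsion-free word-hyperbolic group $H$ with Property (τ) such that $\dim\mathcal X_k(H)\ge k^2/67$ for all sufficiently large $k$.*

There is a parallel question for permutation representations: must a finitely presented group with super-exponential subgroup growth be large? (See [3] and [12] for related questions about (T) and (τ).) We do not settle it. Our construction depends on representations with infinite image.

## 2. Proofs of the main theorems

We use the following form of the definitions. Let $S$ be a finite generating set for a group. The group has Property (T) if there is a *Kazhdan constant* $\kappa>0$ such that
$$\max_{s\in S}\|sv-v\|\ge\kappa\|v\|$$
for every vector $v$ in every unitary representation with no non-zero invariant vectors. In any unitary representation, the distance from $v$ to the invariant vectors is then at most $\kappa^{-1}\max_s\|sv-v\|$. The group has Property (τ) if the displayed condition holds for representations with finite image. Both properties pass to quotients, finite direct products and finite index overgroups (see [5], [15]).

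We first deduce Theorem 1.1 from Theorem 1.2. A large group has a finite index subgroup that maps onto $\Gamma$, but we need a quotient of the group itself. The following lemma supplies one.

**Lemma 2.1.** *Let $L$ be a finitely generated, large group and let $\Gamma$ be a finitely generated perfect group. Then $L$ has a quotient containing $\Gamma^t$, for some $t\ge1$, as a finite index normal subgroup whose factors are permuted transitively by conjugation.*

*Proof.* We may assume that $\Gamma$ is non-trivial. Let $H$ be a finite index normal subgroup of $L$ with a surjection $\phi$ onto a non-abelian free group $F$. Let $K=\ker\phi$, and let $L_1\ge H$ be the normaliser of $K$.

There are finitely many conjugates of $K$. None is properly contained in $K$, since every element of $L$ has a positive power in $H$. Let $M$ be the intersection of the conjugates other than $K$, or let $M=H$ if there are none. Two non-trivial normal subgroups of $F$ never commute. So, by taking iterated commutators, we see that $\phi(M)\neq1$.

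Let $V$ be the image of $L_1$ in ${\rm Aut}(F)$. It contains $F$ as a finite index normal subgroup. By [10], $V$ acts on an oriented tree $T$ with finite stabilisers and finite quotient. By M. Hall's theorem [9], there is a finite index subgroup $F_1$ of $F$ such that some non-trivial element of $\phi(M)\cap F_1$ is represented, up to conjugacy, by an embedded loop $w$ in the graph $Y_1=T/F_1$. This persists in further finite covers, and so we may take $F_1$ to be normal in $V$.

An automorphism of $F$ that fixes $F_1$ pointwise is trivial, because roots in $F$ are unique. Thus, the finite group $P=V/F_1$ embeds in ${\rm Out}(F_1)$, and therefore acts faithfully on $H_1(F_1;\mathbb Z)$ by [4]. Let $q$ be a large prime, so that $P$ acts faithfully on $A=H_1(F_1;\mathbb F_q)$. Let $F_2$ be the kernel of $F_1\to A$, and let $Y_2=T/F_2$. Pick an edge $e$ of $w$, and identify the set of its lifts to $Y_2$ with $A$.

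Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$. For large $q$, there are $b_1,\dots,b_{3r}\in A$ such that

(a) if $i\ne j$, then $b_i-b_j$ is not a multiple of $[w]$;

(b) if $\theta\in P$, $i\neq j$, $i'\ne j'$ and $\theta(b_i-b_j)=b_{i'}-b_{j'}$, then either $\theta=1$ and $(i',j')=(i,j)$, or $\theta$ acts as $-1$ and $(i',j')=(j,i)$.

Indeed, these conditions exclude a number of proper subspaces of $A^{3r}$ that is bounded independently of $q$. Let $\Sigma$ be the corresponding set of $3r$ edges of $Y_2$.

Let $\alpha$ be a non-trivial element of $V/F_2$. Then $|\Sigma\cap\alpha\Sigma|\le2$, for the following reason. If $\alpha$ does not fix $e$, the intersection is empty. Otherwise, $\alpha$ acts on the lifts of $e$ by a non-trivial affine map with linear part in $P$. By (b), if it sends two edges of $\Sigma$ into $\Sigma$, then it interchanges them. It therefore cannot send three edges of $\Sigma$ into $\Sigma$.

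Also, $Y_2-(\Sigma\cup\alpha\Sigma)$ is connected when $q>6r$. For the inverse image of $Y_1-e$ has $q$ components, arranged in a cycle, and consecutive components are joined by $|A|/q\ge q$ lifts of $e$.

Label the edges of $\Sigma$ by the generators $\gamma_i$, using each three times, and label all other edges by the identity. Reading labels along based loops gives a homomorphism $\psi\colon F_2\to\Gamma$. Translating the labels by $\alpha$ gives a homomorphism $\psi_\alpha$. The kernels of these homomorphisms are the $V$-conjugates of $\ker\psi$.

When $\alpha\neq1$, each $\gamma_i$ labels an edge of $\Sigma-\alpha\Sigma$. Some based loop runs once over this edge and otherwise avoids $\Sigma\cup\alpha\Sigma$. Hence, $\psi(\ker\psi_\alpha)=\Gamma$. Next, by (a), the lift of $w^q$ through any edge of $\Sigma$ meets $\Sigma$ exactly once. So, the normal subgroup $\psi(\phi(M)\cap F_2)$ contains every $\gamma_i$, and is also $\Gamma$.

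Since $\Gamma$ is perfect, if two normal subgroups of a group both map onto $\Gamma$, then so does their commutator, and hence so does their intersection. Let $H_2=\phi^{-1}(F_2)$. It follows that $\psi\phi$ maps
$$J=M\cap H_2\cap\bigcap_{\alpha\ne1}\phi^{-1}(\ker\psi_\alpha)$$
onto $\Gamma$. Let $N_1=\ker(\psi\phi),N_2,\dots,N_t$ be the distinct $L$-conjugates of $N_1$, and let $H_0$ be the intersection of the $L$-conjugates of $H_2$. A conjugate of $N_1$ by an element outside $L_1$ contains $M$. So, $J$ lies in $H_0\cap N_2\cap\dots\cap N_t$.

The conjugates of $\psi\phi$ define a homomorphism $H_0\to\Gamma^t$ with kernel $\bigcap N_i$. The conjugates of $J$ map onto the individual factors, and so this homomorphism is surjective. Thus, $L/\bigcap N_i$ is the required quotient. $\square$

Now let $G=A_5*A_5$, and let $k$ be a multiple of $60$. A $k$-dimensional multiple of the regular representation of $A_5$ has centraliser of dimension $k^2/60$. Conjugating the two free factors independently, we find that
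$$\dim\mathcal X_k(G)\ge2(k^2-k^2/60)-k^2=29k^2/30.$$
Let $\Gamma$ be the group that Theorem 1.2 provides. Adding a trivial summand embeds $\mathcal X_k(\Gamma)$ in $\mathcal X_{k+1}(\Gamma)$. Since $29/(30\cdot64)>1/67$,
$$\dim\mathcal X_k(\Gamma)\ge k^2/67\quad\text{for all sufficiently large }k.\tag{1}$$

Let $Q$ be the quotient of $L$ given by Lemma 2.1. It is finitely presented, and so it is obtained from $L$ by adding finitely many relations. It has Property (τ) because $\Gamma^t$ does.

Let $d=[Q:\Gamma^t]$. Pulling back along a projection $\Gamma^t\to\Gamma$ and then inducing gives a semi-algebraic map $\mathcal X_k(\Gamma)\to\mathcal X_{dk}(Q)$. This is finite-to-one, since a representation of $\Gamma^t$ is a summand of the restriction of the representation it induces. So, (1) gives part (ii) of Theorem 1.1.

Finally, let $g$ be the element from Theorem 1.2, in the first factor of $\Gamma^t$. In $Q/\langle\!\langle g^n\rangle\!\rangle$, the image of this factor has Property (T), and hence so do its conjugates. They commute and generate a finite index subgroup. This gives (iii), and proves Theorem 1.1.

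We now turn to Theorem 1.2. Let $N$ be the product of the primes less than $29$. Let $\mathcal O$ be the ring of Hamilton quaternions with coefficients in $\mathbb Z[1/N]$, and let
$$\Lambda=\{\lambda\in M_4(\mathcal O):\lambda^*\lambda=1\},$$
where $\lambda^*$ is the conjugate transpose. For $i\ne j$, let $\Lambda_{ij}$ be the subgroup of matrices that agree with the identity outside the $2\times2$ block with rows and columns $i,j$. Note that $\Lambda$ contains the permutation matrices.

Let $m$ be coprime to $N$. There is an isomorphism $\mathcal O/m\mathcal O\cong M_2(\mathbb Z/m)$, which takes quaternionic conjugation to the adjugate. Reduction modulo $m$ therefore gives a homomorphism
$$r_m\colon\Lambda\to Sp_8(\mathbb Z/m).$$
Here, $(\mathbb Z/m)^8$ is the orthogonal sum of four symplectic planes. We write $e_i,e_{-i}$ for the standard basis of the $i$-th plane. The next theorem collects the known facts that we will use.

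**Theorem 2.2.** *The group $\Lambda$ has the following properties.*

*(i) It is finitely presented and has Property (T). Each $\Lambda_{ij}$ is finitely generated.*

*(ii) Every non-central normal subgroup has finite index.*

*(iii) Each $r_m$ is surjective, and $r_m(\Lambda_{ij})$ is the full symplectic group of the sum of the $i$-th and $j$-th planes.*

*(iv) Every finite index subgroup contains $\ker r_m$, for some $m$ coprime to $N$.*

To see that the standard results apply, note that $\Lambda$ is an $S$-arithmetic subgroup of a simply connected $\mathbb Q$-group of type $C_4$, where $S$ consists of $\infty$ and the primes dividing $N$. This group is compact over $\mathbb R$, has rank $2$ over $\mathbb Q_2$, and splits over $\mathbb Q_p$ for odd $p$. Similarly, $\Lambda_{ij}$ is $S$-arithmetic in a simply connected group of type $C_2$ that splits at every odd prime. Both act properly and cocompactly on products of Euclidean buildings. This and Kazhdan's theorem give (i), and (ii) is Margulis' normal subgroup theorem (see [17] for both). Part (iii) is strong approximation (Theorem 7.12 of [19]).

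Part (iv) is the congruence subgroup property. For groups of type $C_4$ with $S$-rank at least two, isotropic at the finite places of $S$, the congruence kernel is central, by theorems of Rapinchuk and Tomanov, and it is dual to the metaplectic kernel (see [21]). Prasad and Rapinchuk [20] proved that the metaplectic kernel is trivial when $S$ contains a finite place at which the group is isotropic.

We can now define $\Gamma$. For $i\neq j$, let
$$D_{ij}=\{u=(u_1,\dots,u_4)\in G^4:u_i=u_j\}.$$
Let $\Gamma$ be the quotient of the free product $\Lambda*G^4$ by the following relations:

(R1) $\Lambda_{ij}$ commutes with $D_{ij}$, for all $i\ne j$;

(R2) $\sigma u\sigma^{-1}=\sigma\cdot u$ for each permutation matrix $\sigma$ and each $u\in G^4$, where $(\sigma\cdot u)_{\sigma(i)}=u_i$.

It suffices to impose these on generators, and so $\Gamma$ is finitely presented. The abelianisation of $\Lambda$ is finite, by Property (T), and hence is a quotient of some perfect group $Sp_8(\mathbb Z/m)$. So, $\Lambda$ is perfect, and therefore so is $\Gamma$.

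Killing $\Lambda$ identifies four commuting copies of the perfect group $G$. Thus,
$$\Gamma/\langle\!\langle\Lambda\rangle\!\rangle=1.\tag{2}$$

The usual embedding of the quaternions in $M_2(\mathbb C)$ gives a unitary representation of $\Lambda$ on $W=W_1\oplus\dots\oplus W_4$, where each $W_i=\mathbb C^2$. Given a unitary representation $\pi$ of $G$ on a Hilbert space $\mathcal H$, define a representation $\Phi(\pi)$ of $\Gamma$ on $W\otimes\mathcal H$ by
$$\lambda\mapsto\lambda\otimes1,\qquad u\mapsto\bigoplus_{i=1}^4 1_{W_i}\otimes\pi(u_i).$$
The relations (R1) and (R2) hold, by inspection. Taking $\pi$ to be the regular representation shows that $G^4$ embeds in $\Gamma$.

*Claim 1.* The map $\Phi\colon\mathcal X_k(G)\to\mathcal X_{8k}(\Gamma)$ is injective. Its image consists of the representations whose restriction to $\Lambda$ is isomorphic to $W\otimes\mathbb C^k$.

Let $Z\le\Lambda$ be the group of diagonal matrices with entries in the quaternion group of order $8$. The $W_i$ are pairwise non-isomorphic irreducible representations of $Z$. The permutation matrices permute them transitively, and so $\Lambda$ acts irreducibly on $W$. An isomorphism from $\Phi(\pi)$ to $\Phi(\pi')$ therefore has the form $1\otimes f$, and $f$ is then an isomorphism from $\pi$ to $\pi'$. This proves injectivity.

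Now let $\rho$ be a unitary representation of $\Gamma$ on $W\otimes\mathbb C^k$ with $\rho(\lambda)=\lambda\otimes1$ for all $\lambda\in\Lambda$. The element $(h,1,1,1)$ of $G^4$ lies in $D_{23}\cap D_{34}$, and so commutes with the last three factors of $Z$. It is also the product of $(h,h,1,1)\in D_{12}$ and $(1,h^{-1},1,1)\in D_{13}$, and so commutes with the first factor. By symmetry, all of $G^4$ commutes with $Z$. Schur's lemma gives representations $\pi_i\colon G^4\to U(k)$ such that
$$\rho(u)=\bigoplus_i1_{W_i}\otimes\pi_i(u).$$
By (R2), $\pi_{\sigma(i)}(\sigma\cdot u)=\pi_i(u)$. In particular, the last three factors of $G^4$ have the same image under $\pi_1$. Since these factors commute, that image is abelian, and hence trivial. So, $\pi_1(u)=\pi(u_1)$ for some representation $\pi$ of $G$. Then $\pi_i(u)=\pi(u_i)$ for each $i$, and $\rho=\Phi(\pi)$. The claim is proved.

Since $\Lambda$ has Property (T), $\mathcal X_{8k}(\Lambda)$ is a finite discrete set [22]. Claim 1 therefore shows that the image of $\Phi$ is open and closed. As $\Phi$ is a continuous semi-algebraic injection between compact Hausdorff spaces, this proves part (ii) of Theorem 1.2.

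The remaining parts will follow from the next statement.

**Proposition 2.3.** *There are a finite generating set $S$ of $\Gamma$ and a constant $\kappa>0$ with the following property. Let $\rho$ be a unitary representation of $\Gamma$, with no non-zero invariant vectors, such that $\rho(\Lambda)$ is finite. Then $\max_{s\in S}\|\rho(s)v-v\|\ge\kappa$ for every unit vector $v$.*

Fix such a representation, and write $\overline\Gamma=\rho(\Gamma)$. By Theorem 2.2, the restriction of $\rho$ to $\Lambda$ factors through $Sp_8(\mathbb Z/m)$, for some $m$ whose prime divisors are all at least $29$. We use the same notation for elements of $Sp_8(\mathbb Z/m)$ and $G^4$ as for their images in $\overline\Gamma$.

Let $a,b\in\{\pm1,\dots,\pm4\}$ with $|a|\neq|b|$. Let $T_{ab}$ be the symplectic map
$$e_b\mapsto e_b+e_a,\qquad e_{-a}\mapsto e_{-a}-{\rm sgn}(ab)\,e_{-b}$$
that fixes the other basis vectors. Then $T_{ab}^m=1$ and $T_{-b,-a}=T_{ab}^{\pm1}$. By Theorem 2.2 (iii) and (R1), $T_{ab}$ commutes with $D_{|a||b|}$ in $\overline\Gamma$. Define
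$$E_{ab}=\langle uT_{ab}u^{-1}:u\in G^4\rangle\le\overline\Gamma,$$
so that $E_{ab}=E_{-b,-a}$.

Recall that $St_4(R)$ has generators $x_{ij}(r)$, for $i\ne j$ and $r\in R$, and relations
$$\begin{aligned}
x_{ij}(r)x_{ij}(r')&=x_{ij}(r+r'),\\
[x_{ij}(r),x_{kl}(r')]&=1&&\text{if }j\ne k\text{ and }i\ne l,\\
[x_{ij}(r),x_{jk}(r')]&=x_{ik}(rr')&&\text{if }i,j,k\text{ are distinct}.
\end{aligned}$$

*Claim 2.* Choose $a_i\in\{i,-i\}$ for $i=1,\dots,4$. There is a homomorphism $St_4(\mathbb Z[G])\to\overline\Gamma$ that sends $x_{ij}(u_iu_j^{-1})$ to $uT_{a_ia_j}u^{-1}$, for all $u\in G^4$. In particular, it maps $x_{ij}(\mathbb Z[G])$ onto $E_{a_ia_j}$.

Let $SL_4(\mathbb Z/m)$ act on the span of the $e_{a_i}$ in the usual way, and on the span of the $e_{-a_i}$ by the dual action. The elements $t_{ij}=T_{a_ia_j}$ are the images of the elementary matrices, and so satisfy the usual commutator relations.

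For $h\in G$, define $y_{ij}(h)=ut_{ij}u^{-1}$, where $u$ is any element of $G^4$ with $u_iu_j^{-1}=h$. This is well defined, because if $u'$ is another choice, then $u^{-1}u'\in D_{ij}$.

Suppose that $\{i,j\}\ne\{k,l\}$. For any $h,h'\in G$, there is a single $u$ with $u_iu_j^{-1}=h$ and $u_ku_l^{-1}=h'$. Conjugating the relations between the $t_{ij}$ by this element gives
$$\begin{aligned}
{[y_{ij}(h),y_{kl}(h')]}&=1&&\text{if }j\ne k,\ i\ne l\text{ and }(i,j)\neq(k,l),\\
[y_{ij}(h),y_{jk}(h')]&=y_{ik}(hh')&&\text{if }i,j,k\text{ are distinct}.
\end{aligned}$$
Now, $y_{ij}(h')=[y_{ik}(h'),y_{kj}(1)]$, and $y_{ij}(h)$ commutes with both entries of this commutator. So, the first relation also holds when $(i,j)=(k,l)$. We may therefore extend $y_{ij}$ to a homomorphism from the additive group of $\mathbb Z[G]$.

The first two Steinberg relations now hold. For the third, observe that the elements $y_{ik}(h)$ are central in the group generated by the images of $y_{ij}$ and $y_{jk}$. This group is therefore nilpotent of class at most two. So, $[y_{ij}(r),y_{jk}(r')]$ is additive in each of $r$ and $r'$. It equals $y_{ik}(rr')$ when $r,r'\in G$, and hence it does so in general. This proves the claim.

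We will work with the following six subgroups, which we call $E_1,\dots,E_6$:
$$E_{1,2},\quad E_{2,3},\quad E_{3,4},\quad E_{4,1},\quad E_{1,-3},\quad E_{-2,4}.$$

*Claim 3.* These subgroups are abelian, of exponent dividing $m$. Any two of them generate a nilpotent group of class at most two. Together, they generate $\overline\Gamma$.

The first statement follows from Claim 2 and the relation $T_{ab}^m=1$.

Let $E_{ab}$ and $E_{cd}$ be two of the six. The sets $\{|a|,|b|\}$ and $\{|c|,|d|\}$ have at most one element in common. After replacing $(c,d)$ by $(-d,-c)$ if necessary, no two of $a,b,c,d$ are negatives of one another. Hence, the two subgroups are images of non-opposite root subgroups under one of the homomorphisms in Claim 2. This gives the second statement.

Let $E$ be the group generated by all six. By Claim 2, if $E$ contains $E_{ab}$ and $E_{bc}$, where $|a|,|b|,|c|$ are distinct, then it contains $E_{ac}$. In what follows, $i$ and $j$ are distinct positive indices.

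- The first four subgroups give every $E_{ij}$, and so every $E_{-j,-i}$.
- From $E_{1,-3}$, we then obtain each $E_{i,-3}=E_{3,-i}$. Combining $E_{i,-3}$ with $E_{-3,-j}$ gives the remaining $E_{i,-j}$.
- In the same way, $E_{-2,4}$ gives every $E_{-i,j}$.

Thus, $E$ is generated by all the $E_{ab}$, and is therefore normalised by $G^4$.

The $T_{ab}$ are the short root elements of $Sp_8(\mathbb Z/m)$. The commutator $[T_{ab},T_{b,-a}]$ is the transvection $e_{-a}\mapsto e_{-a}\pm2e_a$, which generates the corresponding long root subgroup because $m$ is odd. So, the $T_{ab}$ generate $Sp_8(\mathbb Z/m)$, and $E$ contains $\rho(\Lambda)$. It follows that $E$ is normal in $\overline\Gamma$. By (2), $E=\overline\Gamma$, proving the claim.

For a subgroup $A$ of $\overline\Gamma$, let $P_A$ be the orthogonal projection onto its invariant vectors. Set $\epsilon=1/\sqrt{29}$, so that $5\epsilon<1$.

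*Claim 4.* If $A$ and $B$ are two of $E_1,\dots,E_6$, then $\|P_AP_B-P_{\langle A,B\rangle}\|\le\epsilon$.

By Claim 3, $A$ and $B$ are directed unions of finite subgroups $A'$ and $B'$, and each $\langle A',B'\rangle$ is finite. The projections for these finite groups converge strongly to those in the claim. It therefore suffices to prove the inequality when $A$ and $B$ are finite, in an irreducible representation of $\langle A,B\rangle$. Commutators are central, and so they act by scalars.

If these scalars are all $1$, then $P_A$ and $P_B$ commute, and $P_AP_B=P_{\langle A,B\rangle}$. Otherwise, $P_{\langle A,B\rangle}=0$. In this case, the formula $yx=\chi_x(y)xy$, for $x\in A$ and $y\in B$, defines a non-trivial homomorphism $x\mapsto\chi_x$ from $A$ to the character group of $B$. Its kernel $A_0$ has index at least $29$.

Let $v$ be a $B$-invariant unit vector. Then $B$ acts on $xv$ by the character $\chi_x$. So, $xv$ is orthogonal to $v$ unless $x\in A_0$. Hence,
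$$\|P_Av\|^2=\frac1{|A|}\sum_{x\in A}\langle xv,v\rangle\le\frac{|A_0|}{|A|}\le\frac1{29},$$
as required.

*Claim 5.* For every unit vector $v$,
$$\sum_{i=1}^6\|v-P_{E_i}v\|^2\ge1-5\epsilon.$$

Let $R_i=1-P_{E_i}$ and $\Delta=\sum_iR_i$. Any two orthogonal projections satisfy $\|P+P'\|\le1+\|PP'\|$. So, by Claim 4, $R_i+R_j\ge1-\epsilon$ on the orthogonal complement of the $\langle E_i,E_j\rangle$-invariant vectors. On the invariant vectors, $R_i+R_j$ vanishes. Therefore, $(R_i+R_j)^2\ge(1-\epsilon)(R_i+R_j)$, or equivalently
$$R_iR_j+R_jR_i\ge-\epsilon(R_i+R_j).$$
Summing over the pairs $i<j$ gives $\Delta^2\ge(1-5\epsilon)\Delta$. Thus, the spectrum of $\Delta$ avoids the interval $(0,1-5\epsilon)$. By Claim 3, the kernel of $\Delta$ consists of $\overline\Gamma$-invariant vectors, and so is zero. Hence, $\Delta\ge1-5\epsilon$, which is the claim.

We now complete the proof of Proposition 2.3. Let $S_G$ be a finite symmetric generating set for $G$. Let $S$ consist of a finite generating set for $\Lambda$, together with a copy of $S_G$ in each factor of $G^4$. Let $v$ be a unit vector, and let $\delta=\max_{s\in S}\|\rho(s)v-v\|$. The constants $C_1$ and $C_2$ below do not depend on $\rho$, $m$ or $v$.

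Since $\Lambda$ has Property (T), every element of $\Lambda$ moves $v$ by at most $C_1\delta$. In particular, this is true of each $T_{ab}$, however long a word is needed to represent it.

The group $St_4(\mathbb Z[G])$ is generated by the finitely many elements $x_{ij}(h)$ with $h\in S_G\cup\{1\}$. Each homomorphism in Claim 2 sends such a generator to a conjugate of some $T_{ab}$ by an element of $S\cup\{1\}$. This conjugate moves $v$ by at most $(C_1+2)\delta$. By Theorem 1.3, $v$ lies within $C_2\delta$ of a vector fixed by the whole image of $St_4(\mathbb Z[G])$.

Each $E_i$ lies in such an image, and so $\|v-P_{E_i}v\|\le C_2\delta$. Claim 5 now gives
$$6C_2^2\delta^2\ge1-5\epsilon.$$
This proves Proposition 2.3.

Part (i) of Theorem 1.2 is an immediate consequence. For (iii), let $g\in\Lambda$ be the diagonal matrix with entries $(3+4\mathbf i)/5,1,1,1$. It has infinite order, and no positive power of it is central. By Theorem 2.2 (ii), $\Lambda$ has finite image in $\Gamma/\langle\!\langle g^n\rangle\!\rangle$. So, $\kappa$ is a Kazhdan constant for this group, with respect to the image of $S$, for every $n\ge1$. This proves Theorem 1.2. $\square$

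## 3. Applications to hyperbolic groups, linear groups and 3-manifolds

Throughout this section, $\Gamma$ is the group constructed above from $G=A_5*A_5$.

**Theorem 1.4.** *There is a torsion-free word-hyperbolic group $H$ with Property (τ) such that $\dim\mathcal X_k(H)\ge k^2/67$ for all sufficiently large $k$.*

*Proof.* Ollivier and Wise [18] proved that every finitely presented group is the quotient of a torsion-free word-hyperbolic group $H$ by a normal subgroup $K$ with Property (T). Apply this to $\Gamma$. The bound on dimension follows from (1).

Consider a unitary representation of $H$ with finite image and no non-zero invariant vectors. It splits as the sum of the $K$-invariant vectors and their orthogonal complement. There is a uniform spectral gap on the first summand, because $\Gamma$ has (τ), and on the second, because $K$ has (T). So, $H$ has (τ). $\square$

We do not know whether $\Gamma$ is residually finite. However, unitary deformations are compatible with Property (τ) even for linear groups.

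**Theorem 3.1.** *There is a finitely generated subgroup of $U(24)$ that has Property (τ) and is not locally rigid in $U(24)$.*

*Proof.* Realise $A_5$ in $SO(3)$, and let $a\in A_5$ be a half-turn. Let $r_t$ be the rotation through angle $t$ about a fixed axis perpendicular to that of $a$. Define $\pi_t\colon G\to SO(3)$ to be the inclusion on the first free factor, and its conjugate by $r_t$ on the second. The element $a\,r_tar_t^{-1}$ has trace $1+2\cos2t$. So, by Claim 1, the conjugacy class of $\Phi(\pi_t)\colon\Gamma\to U(24)$ is not constant on any interval.

The representations $\Phi(\pi_t)$ depend real-analytically on $t$. Each element of $\Gamma$ is therefore killed either for all $t$ or for only countably many $t$. Hence, there is a $t_0$ such that every $\Phi(\pi_t)$ factors through the image of $\Phi(\pi_{t_0})$. This image is the required group. $\square$

Finally, we return to the setting that motivated [13] and [14]. By Agol's theorem [1], the fundamental group of a closed hyperbolic 3-manifold is large, and so Theorem 1.1 applies to it.

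**Theorem 3.2.** *Every closed hyperbolic 3-manifold $M$ has an infinite-sheeted regular cover $\widetilde M$, with finitely presented covering group, such that*

*(i) the finite covers of $M$ that are covered by $\widetilde M$ have Cheeger constants bounded away from zero;*

*(ii) for some $c>0$ and all sufficiently large $k$, the flat $U(k)$-bundles over $M$ that have trivial holonomy on $\widetilde M$ form a moduli space of dimension at least $ck^2$.*

*Proof.* Let $Q$ be the quotient of $\pi_1(M)$ provided by Theorem 1.1, and let $\widetilde M$ be the corresponding cover. The intermediate finite covers correspond to the finite index subgroups of $Q$. Statement (i) is the geometric form of Property (τ) for this family (see Section 4.3 of [15]). The moduli space in (ii) is $\mathcal X_k(Q)$. $\square$
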